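\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ee}{\varepsilon}
\newcommand{\Sz}{\operatorname{Sz}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{A short proof of Causey's theorem on the Szlenk index of $L_p(X)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Causey proved that if a weak$^*$-compact set $K\subset X^*$ has Szlenk index at most $\omega^\xi$, then the associated set $K_p\subset L_p(X)^*$ has Szlenk index at most $\omega^{1+\xi}$. We prove this by one induction on $\xi$, directly from the definition of the index. The tools are weak$^*$ compactness and the uniform convexity of scalar $L_q$. The same method gives Causey's estimate for the Szlenk power type.
\end{abstract}

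\maketitle

\section{Introduction}

Let $X$ be a real or complex Banach space, let $1<p<\infty$, and let $1/p+1/q=1$. In $X^*$ and $L_p(X)^*$, \emph{topological terms refer to the weak$^*$ topology}, while diameters are taken in norm.

For a compact set $C$ and $\ee>0$, let $s_\ee(C)$ be the set of $z\in C$ such that $\diam(C\cap U)>\ee$ for every neighbourhood $U$ of $z$. Iterating, with intersections at limit ordinals, gives compact sets $s_\ee^\alpha(C)$. Let $\Sz(C,\ee)$ be the least $\alpha$ with $s_\ee^\alpha(C)=\varnothing$, or $\infty$ if there is none. The Szlenk index is $\Sz(C)=\sup_{\ee>0}\Sz(C,\ee)$. By convention $\infty$ exceeds every ordinal and $\omega\infty=\infty$.

Let $K\subset X^*$ be non-empty and compact. A \emph{pair over $K$} is a pair $(h,g)$, where $h$ is in the unit ball of $L_q=L_q[0,1]$ and $g:[0,1]\to K$ is measurable and simple. The product $hg$ acts on $L_p(X)$ by $\langle hg,f\rangle=\int h\langle g,f\rangle$. Let $K_p$ be the closure in $L_p(X)^*$ of all these products. It is bounded, hence compact.

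\begin{theorem}[Causey {\cite[Theorem 1]{C}}]\label{main}
If $\xi$ is an ordinal and $\Sz(K)\le\omega^\xi$, then $\Sz(K_p)\le\omega^{1+\xi}$. If $K$ is convex, then $\Sz(K_p)\le\omega\Sz(K)$. If $K$ is convex and $\Sz(K)\ge\omega^\omega$, then $\Sz(K_p)=\Sz(K)$.
\end{theorem}

By the Hahn--Banach theorem, $(B_{X^*})_p=B_{L_p(X)^*}$. More generally, $(A^*B_{Y^*})_p=A_p^*B_{L_p(Y)^*}$ for an operator $A:X\to Y$ and its pointwise extension $A_p:L_p(X)\to L_p(Y)$. So the theorem bounds the Szlenk indices of $L_p(X)$ and $A_p$.

\subsection*{Previous work}
H\'ajek, Lancien and Proch\'azka \cite{HLP} computed the Szlenk index of $L_2(C(S))$ for countable compact $S$. Their result shows that the factor $\omega$ cannot be dropped. Causey \cite{CK} treated $L_p(C(S))$ for all compact $S$. H\'ajek and Schlumprecht \cite{HS} proved Theorem \ref{main} for $K=B_{X^*}$ and countable $\xi$. They reduced it to \cite{HLP}, using a theorem of Zippin and a description of the index by weakly null trees.

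The only earlier proof of the full theorem that we know is the one in \cite{C}. It uses a tree characterization of the index and stabilization theorems for weighted trees from \cite{Cpow}, the determinacy of certain games, an auxiliary unconditional sequence space, and the theorem that a lower $\ell_\beta$ estimate implies $p$-concavity for $p>\beta$.

\subsection*{What is new}
Our contribution is a proof that needs none of this machinery and quotes no result about the Szlenk index. We prove the following quantitative statement, whose hypothesis involves only one $\ee$. Throughout, $B$ is the closed unit ball of $L_p(X)^*$.

\begin{proposition}\label{prop}
Let $K\subset X^*$ be non-empty and compact, $\ee>0$, $\rho\ge0$ and $\theta>4(\ee+\rho)$. For every ordinal $\xi$,
\[
s_\ee^{\omega^\xi}(K)=\varnothing\quad\Longrightarrow\quad s_\theta^{\omega^{1+\xi}}(K_p+\rho B)=\varnothing .
\]
\end{proposition}

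The new idea is in the successor step. We cut $K$ into finitely many levels and grade $hg$ by the average level of $g$, weighted by $|h|^q$. A value of $g$ that is weak$^*$ close to a higher level can be moved to that level, with only a weak$^*$ small change in $hg$. So where the average is locally almost maximal, most values of $g$ stay away from higher levels. Those values lie in a compact set to which the induction hypothesis applies. The remaining values are absorbed by the ball $\rho B$.

Induction on $\xi$ from a uniformly convex base case, with an estimate on $q$th powers, was used for $C(S)$ spaces in \cite{HLP,CK}. Those proofs rely on the coordinate projections of $\ell_1(S)$, and moving the values of $g$ is our substitute for these projections. Enlarging a set by a ball is a familiar device in this subject; see for instance \cite{LPR}.

Sections \ref{prelim} and \ref{proofs} contain the complete proof of Theorem \ref{main}. Section \ref{power} is a supplement which recovers the other theorem of \cite{C}, on power types.

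\section{Preliminaries}\label{prelim}

It is immediate from the definition that
\[
s_\ee^{\alpha+\beta}(C)=s_\ee^\beta(s_\ee^\alpha(C)),\qquad s_{a\ee}^\alpha(y+aC)=y+a\,s_\ee^\alpha(C)\quad(a>0).
\]
By compactness, if $s_\ee^\lambda(C)=\varnothing$ for a limit ordinal $\lambda$, then $s_\ee^\alpha(C)=\varnothing$ for some $\alpha<\lambda$.

The derivation is \emph{local}: for compact $C,D$ and open $U$,
\begin{equation}\label{local}
C\cap U\subset D\quad\Longrightarrow\quad s_\ee^\alpha(C)\cap U\subset s_\ee^\alpha(D).
\end{equation}
Indeed, if $W$ is a neighbourhood of $z\in s_\ee(C)\cap U$, then $D\cap W\supset C\cap U\cap W$ has diameter greater than $\ee$. This is the case $\alpha=1$, and the general case follows by induction. In particular $s_\ee^\alpha$ is monotone. It also commutes with finite \emph{disjoint} unions of compact sets: for each piece, take $U$ to be the complement of the other pieces.

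Now let $\varphi:K\to[0,\infty)$ be any bounded function and let $\rho\ge0$. For a pair $(h,g)$ over $K$, the function $\varphi(g)$ is simple. Put
\[
\Phi(h,g)=\int_0^1|h|^q\varphi(g),
\]
and for $t\ge0$ put
\begin{equation}\label{Ct}
C_t=\overline{\{hg+b:\ (h,g)\text{ is a pair over }K,\ \Phi(h,g)\ge t,\ b\in\rho B\}}.
\end{equation}
These sets are compact, $C_0=K_p+\rho B$, and $C_t=\varnothing$ for $t>\sup\varphi$.

\begin{lemma}\label{move}
If $z\notin C_\tau$, there are open neighbourhoods $U$ of $z$ and $V$ of $0\in X^*$ with the following property. If $(h,g)$ and $(h,g')$ are pairs over $K$, $b\in\rho B$, $hg+b\in U$, and $g-g'$ takes its values in $V$, then $\Phi(h,g')<\tau$.
\end{lemma}

\begin{proof}
Simple functions separate the points of $L_p(X)^*$, and $C_\tau$ is compact. So there are simple $f_1,\dots,f_k\in L_p(X)$ with $\max_i|\langle y-z,f_i\rangle|>2$ for all $y\in C_\tau$. Let $F\subset X$ be the finite set of their values, and put
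\[
U=\{y:\max_i|\langle y-z,f_i\rangle|<1\},\qquad V=\{x^*:\max_{x\in F}|x^*(x)|<1\}.
\]
For $h,g,g',b$ as in the statement, $|\langle hg-hg',f_i\rangle|\le\|h\|_1\le1$. Hence $|\langle hg'+b-z,f_i\rangle|<2$ for all $i$. Thus $hg'+b\notin C_\tau$, and so $\Phi(h,g')<\tau$.
\end{proof}

\section{Proof of the theorem}\label{proofs}

\begin{proof}[Proof of Proposition \ref{prop}]
We use induction on $\xi$, for all $K,\ee,\rho,\theta$ at once.

\medskip\noindent\textbf{The case $\xi=0$.}
Since $s_\ee(K)=\varnothing$, compactness gives $x_1^*,\dots,x_m^*$ such that every point of $K$ is within norm distance $\ee$ of one of them. Let $Z$ be the $\ell_q$-sum of $m$ copies of $L_q$. It is an $L_q$-space, so it is uniformly convex and reflexive. Define a bounded operator $T:Z\to L_p(X)^*$ by $T(h_1,\dots,h_m)=\sum_kh_kx_k^*$. Put $r=\ee+\rho$ and
\[
D_t=\{Tu:\|u\|\le t\}+rB .
\]
These sets are compact, and they are empty for $t<0$.

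Given a pair $(h,g)$ over $K$, partition $[0,1]$ into measurable sets $A_k$ with $\|g-x_k^*\|\le\ee$ on $A_k$. Then $u=(h1_{A_k})_{k\le m}$ satisfies $\|u\|\le1$ and $\|hg-Tu\|\le\ee$. Hence $K_p+\rho B\subset D_1$. It therefore suffices to find $\eta>0$ such that $s_\theta(D_t)\subset D_{t-\eta}$ for all $t\le1$.

Choose $c>0$ with $c\|T\|\le\theta/2-2r$. There is $\eta>0$ such that
\[
\|u\|,\|v\|\le t\le1,\quad \|u-v\|\ge c\quad\Longrightarrow\quad\|(u+v)/2\|\le t-\eta .
\]
(Apply uniform convexity to $u/t$ and $v/t$, and note that $t\ge c/2$.)

Let $z\in s_\theta(D_t)$. There is a net $z_i=Tu_i+b_i\to z$ with $\|u_i\|\le t$, $b_i\in rB$ and $\|z_i-z\|>\theta/2$. Passing to a subnet, we may assume that $u_i\to u$ weakly and $b_i\to b\in rB$. Then $\|u\|\le t$, $z=Tu+b$, and $\|T(u_i-u)\|>\theta/2-2r$. So $\|u_i-u\|\ge c$, and therefore $\|(u_i+u)/2\|\le t-\eta$. Since $(u_i+u)/2\to u$ weakly, $\|u\|\le t-\eta$. Thus $z\in D_{t-\eta}$.

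\medskip\noindent\textbf{The limit case.}
If $\xi$ is a limit ordinal, then $s_\ee^{\omega^\zeta}(K)=\varnothing$ for some $\zeta<\xi$, and the induction hypothesis applies.

\medskip\noindent\textbf{From $\xi$ to $\xi+1$.}
Put $\alpha=\omega^\xi$ and $\beta=\omega^{1+\xi}$, and suppose that $s_\ee^{\alpha\omega}(K)=\varnothing$. Scaling $K,\ee,\rho,\theta$ together, we may assume that $K\subset B_{X^*}$. Choose $\delta>0$ with $\theta>4(\ee+\rho+\delta)$.

Let $K^j=s_\ee^{\alpha j}(K)$ for $j=0,1,\dots$, and fix $n$ with $K^n=\varnothing$. Define the sets $C_t$ by \eqref{Ct}, using the level function
\[
\varphi(x^*)=\max\{j:x^*\in K^j\}<n .
\]
We claim that
\begin{equation}\label{step}
s_\theta^\beta(C_t)\subset C_{t+\delta^q}\qquad(t\ge0).
\end{equation}
Finitely many applications of \eqref{step} give $s_\theta^{\beta\omega}(C_0)=\varnothing$, which is the required conclusion.

To prove \eqref{step}, let $z\notin C_{t+\delta^q}$, and take $U,V$ from Lemma \ref{move} with $\tau=t+\delta^q$. Put
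\[
M_j=K^j\setminus(K^{j+1}+V),\qquad M=\bigcup_{j<n}M_j .
\]
The sets $M_j\subset K^j\setminus K^{j+1}$ are compact and pairwise disjoint, and $s_\ee^\alpha(M_j)\subset M_j\cap K^{j+1}=\varnothing$. Hence $s_\ee^\alpha(M)=\varnothing$. Also $M\neq\varnothing$, since it contains the last non-empty $K^j$. By the induction hypothesis,
\begin{equation}\label{IH}
s_\theta^\beta\bigl(M_p+(\rho+\delta)B\bigr)=\varnothing .
\end{equation}

Suppose that $hg+b\in U$, where $(h,g)$ is a pair over $K$, $\Phi(h,g)\ge t$ and $b\in\rho B$. Let $A\subset[0,1]$ be the set where $g\notin M$. Each of the finitely many values $x^*$ of $g$ on $A$ lies in $K^{\varphi(x^*)+1}+V$. Replace it by a point $y^*\in K^{\varphi(x^*)+1}$ with $x^*-y^*\in V$, and leave $g$ unchanged off $A$. This gives a simple function $g':[0,1]\to K$ such that $g-g'$ takes its values in $V$ and $\varphi(g')\ge\varphi(g)+1_A$. By Lemma \ref{move},
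\[
t+\int_A|h|^q\le\Phi(h,g')<t+\delta^q .
\]
So $\|h1_A\|_q<\delta$, and
\[
hg+b=h1_{A^c}\,g+(h1_A\,g+b)\in M_p+(\rho+\delta)B .
\]
(In the first summand, $g$ may be redefined on $A$ to be any point of $M$.)

Since $U$ is open, the points $hg+b$ just considered are dense in $C_t\cap U$. Hence $C_t\cap U$ is contained in the compact set $M_p+(\rho+\delta)B$. By \eqref{local} and \eqref{IH}, $z\notin s_\theta^\beta(C_t)$. This proves \eqref{step}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion is Proposition \ref{prop} with $\rho=0$ and $\theta=5\ee$, for all $\ee>0$.

Sending $x^*$ to the constant function $x^*$ embeds $K$ in $K_p$, isometrically and homeomorphically. Hence $\Sz(K)\le\Sz(K_p)$. This settles the remaining assertions when $\Sz(K)=\infty$.

Suppose that $K$ is convex and $\Sz(K)<\infty$. Then $\Sz(K)$ is a power of $\omega$; we include the standard argument (see \cite{L}). Let $x^*\in s_\ee^\gamma(K)$. For each $y^*\in K$ we have $\frac12(K+y^*)\subset K$, and so $\frac12(x^*+y^*)\in s_{\ee/2}^\gamma(K)$. Thus $\frac12(x^*+K)\subset s_{\ee/2}^\gamma(K)$, and deriving $\gamma$ more times gives $x^*\in s_{\ee/2}^{\gamma\cdot2}(K)$. So $\gamma<\Sz(K)$ implies $\gamma\cdot2<\Sz(K)$. Now choose $\xi$ with $\omega^\xi\le\Sz(K)<\omega^{\xi+1}$. If the first inequality were strict, we would have $\omega^\xi2^k<\Sz(K)$ for all finite $k$, contradicting the second.

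So $\Sz(K)=\omega^\xi$, and
\[
\Sz(K)\le\Sz(K_p)\le\omega^{1+\xi}=\omega\Sz(K).
\]
If $\Sz(K)\ge\omega^\omega$, then $\xi\ge\omega$, so $1+\xi=\xi$ and equality holds throughout.
\end{proof}

\section{Supplement: the power type}\label{power}

If $\Sz(K)\le\omega^{\xi+1}$, let $\Sz_\xi(K,\ee)$ be the least integer $n$ with $s_\ee^{\omega^\xi n}(K)=\varnothing$, and put
\[
\mathbf p_\xi(K)=\limsup_{\ee\to0^+}\frac{\log\Sz_\xi(K,\ee)}{|\log\ee|}.
\]
Otherwise put $\mathbf p_\xi(K)=\infty$. Running the successor step at several scales at once gives the following.

\begin{theorem}[Causey {\cite[Theorem 3]{C}}]
For every ordinal $\xi$, $\mathbf p_{1+\xi}(K_p)\le\max\{q,\mathbf p_\xi(K)\}$.
\end{theorem}

\begin{proof}
We need one more standard fact. For finitely many compact sets $F_i$, not necessarily disjoint,
\begin{equation}\label{union}
s_{2\ee}^\gamma\Bigl(\bigcup_iF_i\Bigr)\subset\bigcup_is_\ee^\gamma(F_i).
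\end{equation}
Indeed, a point lying in no $s_\ee(F_i)$ has a neighbourhood which meets only those $F_i$ that contain the point, and meets each in a set of diameter at most $\ee$. This gives the case $\gamma=1$. The general case follows by induction, using the finiteness of the family at limit ordinals.

We may assume that $\mathbf p_\xi(K)<\infty$ and, by scaling, that $\diam K\le1$. Put $\alpha=\omega^\xi$ and $\beta=\omega^{1+\xi}$. Fix $r>\max\{q,\mathbf p_\xi(K)\}$, and choose $c$ with $\Sz_\xi(K,2^{-k})\le c2^{kr}$ for all $k\ge1$. Fix $m\ge1$ and put $\delta=2^{-m}$. For $x^*\in K$ define
\[
\varphi_k(x^*)=\max\{j:x^*\in s_{2^{-k}}^{\alpha j}(K)\},\qquad \varphi(x^*)=\sum_{k=1}^m2^{-kr}\varphi_k(x^*)\le cm .
\]
Define $C_t$ by \eqref{Ct}, with this $\varphi$ and $\rho=0$. We claim that
\begin{equation}\label{step2}
s_{25\delta}^\beta(C_t)\subset C_{t+\delta^r}\qquad(t\ge0).
\end{equation}
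This gives $\Sz_{1+\xi}(K_p,25\cdot2^{-m})\le cm2^{mr}+1$ for every $m$. Hence $\mathbf p_{1+\xi}(K_p)\le r$, which proves the theorem.

Let $z\notin C_{t+\delta^r}$, and take $U,V$ from Lemma \ref{move}. For $\mathbf j\in\{0,1,\dots\}^m$ put $K^{\mathbf j}=\bigcap_{k=1}^ms_{2^{-k}}^{\alpha j_k}(K)$. Only finitely many of these sets are non-empty. Also $s_{2^{-k}}^\alpha(K^{\mathbf j})\subset K^{\mathbf j+e_k}$, where $e_k$ is the $k$th unit vector. Put
\[
N_0=K,\qquad N_k=\bigcup_{\mathbf j}\bigl(K^{\mathbf j}\setminus(K^{\mathbf j+e_k}+V)\bigr)\quad(1\le k\le m),\qquad N=\bigcup_{k=0}^m2^kN_k .
\]
Then $N$ is a finite union of compact sets $F$ with $s_1^\alpha(F)=\varnothing$. By \eqref{union} and scaling, $s_{6\delta}^\alpha(3\delta N)=\varnothing$. So Proposition \ref{prop} gives
\begin{equation}\label{IH2}
s_{25\delta}^\beta\bigl((3\delta N)_p\bigr)=\varnothing .
\end{equation}

For $x^*\in K$, let $k\le m$ be largest with $x^*\in N_k$, and put $w(x^*)=2^{-k}$. Then $x^*/w(x^*)\in N$. Moreover, there is $y^*\in K$ with $x^*-y^*\in V$ and
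\[
w(x^*)^r\le\delta^r+2^r\bigl(\varphi(y^*)-\varphi(x^*)\bigr).
\]
If $k=m$, take $y^*=x^*$. If $k<m$, then $x^*\notin N_{k+1}$, so we can take $y^*\in K^{\mathbf j+e_{k+1}}$ with $\mathbf j=(\varphi_1(x^*),\dots,\varphi_m(x^*))$. This choice gives $\varphi(y^*)-\varphi(x^*)\ge2^{-(k+1)r}$.

Let $(h,g)$ be a pair over $K$ with $hg\in U$ and $\Phi(h,g)\ge t$. Form $g'$ by replacing each value $x^*$ of $g$ by the corresponding $y^*$. By Lemma \ref{move}, $\Phi(h,g')-\Phi(h,g)<\delta^r$, so
\[
\int|h|^qw(g)^r\le\delta^r+2^r\delta^r\le(3\delta)^r .
\]
Since $r>q$ and $\int|h|^q\le1$, H\"older's inequality gives $\|h\,w(g)\|_q\le3\delta$. Therefore
\[
hg=\frac{h\,w(g)}{3\delta}\cdot\frac{3\delta g}{w(g)}\in(3\delta N)_p .
\]
As before, $C_t\cap U\subset(3\delta N)_p$. Now \eqref{local} and \eqref{IH2} give $z\notin s_{25\delta}^\beta(C_t)$, which proves \eqref{step2}.
\end{proof}

\begin{thebibliography}{9}

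\bibitem{C} R.~M. Causey, \emph{The Szlenk index of $L_p(X)$ and $A_p$}, arXiv:1701.06226.

\bibitem{CK} R.~M. Causey, \emph{Szlenk and $w^*$-dentability indices of $C(K)$}, arXiv:1605.01969.

\bibitem{Cpow} R.~M. Causey, \emph{Power type $\xi$-asymptotically uniformly smooth norms}, Trans. Amer. Math. Soc. \textbf{371} (2019), 1509--1546; arXiv:1608.03666.

\bibitem{HLP} P. H\'ajek, G. Lancien and A. Proch\'azka, \emph{Weak$^*$ dentability index of spaces $C([0,\alpha])$}, arXiv:0901.0681.

\bibitem{HS} P. H\'ajek and Th. Schlumprecht, \emph{The Szlenk index of $L_p(X)$}, arXiv:1308.3629.

\bibitem{L} G. Lancien, \emph{A survey on the Szlenk index and some of its applications}, RACSAM Rev. R. Acad. Cienc. Exactas F\'is. Nat. Ser. A Mat. \textbf{100} (2006), 209--235.

\bibitem{LPR} G. Lancien, A. Proch\'azka and M. Raja, \emph{Szlenk indices of convex hulls}, arXiv:1504.06997.

\end{thebibliography}

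\end{document}
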